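\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\dK}{d_{\mathrm K}}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title[Ising model with arbitrary degrees]{Annealed limit theorems for the Ising model on configuration models with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can proved thermodynamic limits, a law of large numbers and a central limit theorem for the annealed Ising model on random regular graphs. We treat all prescribed degree sequences. In a non-zero field, the total spin satisfies a Berry--Esseen bound of optimal order, with no assumption on the degrees. In zero field, we classify its scaling limits, including the critical ones, and give a necessary and sufficient condition for the central limit theorem. For i.i.d.\ degrees, we show that the limit theorems hold outside a finite set of fields, and that the pressure can fail to be differentiable at any given non-zero field. We also characterize the critical inverse temperature, which can be strictly smaller than the upper bound of Can, Giardin\`a, Giberti and van der Hofstad.
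\end{abstract}

\maketitle

\section{Introduction}

The Ising model on a random graph can be studied with the graph frozen, or with the Boltzmann weights averaged over the graph. This paper concerns the second, \emph{annealed}, setting. Let $G_n$ be a random multigraph on $\{1,\dots,n\}$, let $\beta>0$ and $B\in\R$. For $\sigma\in\{-1,1\}^n$, put $S_n=\sigma_1+\dots+\sigma_n$ and
\[
\mu_n(\sigma)=\frac{1}{\E Z_n(\beta,B)}\,\E\exp\Big(\beta\sum_{\{i,j\}\in E(G_n)}\sigma_i\sigma_j+BS_n\Big).
\]
Here $\E$ averages over the graph, and $Z_n$ is the partition function of $G_n$.

Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{GGHP} proved a law of large numbers (LLN) and a central limit theorem (CLT) for $S_n$ on generalized random graphs and on configuration models with degrees $1$ and $2$. Can \cite{C1} did so for all random regular graphs. He also showed that the pressure exists for i.i.d.\ degrees, and left its differentiability open. Later, Can, Giardin\`a, Giberti and van der Hofstad \cite{CGGH1} found the pressure and the critical value for a large class of prescribed degrees, and bounded the critical value for i.i.d.\ degrees. Our aim is to determine the behavior of $S_n$ in both models, at all temperatures and fields.

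\subsection{Main results}
The annealed pressure, magnetization and susceptibility are
\[
\psi_n=\frac1n\log\E Z_n,\qquad M_n=\frac1n\E_{\mu_n}S_n,\qquad \chi_n=\frac1n\Var_{\mu_n}S_n .
\]
If $\psi_n\to\psi$, then $\kM(\beta,0^+)$ denotes the right derivative of $\psi(\beta,\cdot)$ at $0$, and $\beta_c=\inf\{\beta:\kM(\beta,0^+)>0\}$. We say that the \emph{exponential LLN} holds with limit $\kM$ if for every $\varepsilon>0$ the probability $\mu_n(|S_n/n-\kM|>\varepsilon)$ is exponentially small in $n$.

We begin with the configuration model with prescribed degrees $d_1\ge\dots\ge d_n\ge1$, which may depend on $n$ and have an even sum $\ell=\ell_n$. By symmetry we take $B\ge0$. Set $\eta=e^{-2\beta}$, $s=1+\coth\beta=2/(1-\eta)$, and
\[
w(u)=\frac1{1+s\sinh^2u}=\frac{1-\eta}{\cosh2u-\eta},\qquad r(u)=-\frac{w'(u)}{2w(u)}=\frac{\sinh2u}{\cosh2u-\eta}.
\]
Let $D_n$ be the degree of a uniform vertex. To have thermodynamic limits, we assume
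\begin{equation}\label{C}
D_n\to D\ \text{ in distribution},\qquad \ell_n/n\to m<\infty .
\end{equation}
This holds along subsequences as soon as $\ell_n=O(n)$, whereas $\psi_n\to\infty$ if $\ell_n/n\to\infty$. We allow $m>\E D$. Define $D^*$ by $\PP(D^*=k)=k\PP(D=k)/m$ and $\PP(D^*=\infty)=1-\E D/m$, and let $\nu=\E D^*-1\in[0,\infty]$.

\begin{theo}[Thermodynamic limits and LLN]\label{t1}
Assume \eqref{C}. The equation $\E\tanh(B+D^*u)=r(u)$ has at most one positive solution. Call it $u_*$, and put $u_*=0$ if there is none.
\begin{itemize}
\item[(i)] The pressure converges to $\psi=\log2+\frac m2\log\cosh\beta+\varphi(u_*)$, where
\[
\varphi(u)=\E\log\cosh(B+Du)+(m-\E D)u+\tfrac m2\log w(u).
\]
The function $\psi$ is real analytic on $\{\beta>0,\ B>0\}$.
\item[(ii)] We have $\beta_c=\atanh(1/\nu)$ if $\nu>1$, and $\beta_c=\infty$ otherwise. If $B>0$, or $B=0$ and $\beta\le\beta_c$, then $M_n\to\partial_B\psi=\kM:=\E\tanh(B+Du_*)$, and the exponential LLN holds.
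\item[(iii)] If $B>0$, then $\chi_n\to\chi:=\partial_B^2\psi>0$. If $B=0$ and $\beta<\beta_c$, then $\chi=\partial_B^2\psi=1+m/(\coth\beta-\nu)$, and $\chi_n\to\chi$ if and only if $\E D_n^2\to\E D^2$.
\item[(iv)] Let $1<\nu<\infty$. As $(\beta,B)\to(\beta_c,0)$ with $\beta\ge\beta_c$ and $B\ge0$,
\[
B+(\beta-\beta_c)\kM\asymp\kM\,\E\big[D^2\min(D\kM,1)^2\big],
\]
where $\kM$ stands for $\kM(\beta,0^+)$ when $B=0$.
\end{itemize}
\end{theo}

The next two theorems do not use \eqref{C}. We write $\dK$ for the Kolmogorov distance.

\begin{theo}[CLT with optimal rate]\label{t2}
For all $\beta>0$ and $B\ne0$ there is a constant $C(\beta,B)$ such that, for every $n$ and every degree sequence, the standard deviation $\Sigma_n$ of $S_n$ under $\mu_n$ satisfies
\[
\frac{c}{1+\Sigma_n}\le\dK\Big(\frac{S_n-\E_{\mu_n}S_n}{\Sigma_n},\,\kN(0,1)\Big)\le\frac{C(\beta,B)}{\Sigma_n}.
\]
Here $c>0$ is an absolute constant.
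\end{theo}

Under \eqref{C}, this gives the CLT with variance $\chi$, and the distance is of exact order $n^{-1/2}$.

To describe the zero-field case, define
\begin{gather*}
\Phi_n(u)=\sum_i\log\cosh(B+d_iu)+\frac\ell2\log w(u),\\
A_n(u)=\sum_i\tanh(B+d_iu),\qquad V_n(u)=\sum_i\sech^2(B+d_iu).
\end{gather*}
We will see that $\Phi_n$ has a unique maximum point $u_n$ on $[0,\infty)$. If $u_n>0$, then $K_n:=-\Phi_n''(u_n)>0$, and we put $\Gamma_n^2=V_n(u_n)+A_n'(u_n)^2/K_n$. Let also
\[
\Delta_n=\sum_id_i^2-s\ell,\qquad a_n=\Big(\Delta_n^2+\sum_id_i^4\Big)^{1/4}.
\]
Now take $B=0$, and let $\beta=\beta_n$ converge in $(0,\infty)$. Every subsequence has a further subsequence along which, for some $\lambda$, $(t_i)_{i\geq 1}$, $\gamma$ and $\rho\in[0,\infty]$,
\begin{equation}\label{par}
\frac{\Delta_n}{a_n^2}\to\lambda,\quad \frac{d_i}{a_n}\to t_i,\quad
\frac{\sum_id_i^4-s(3s-2)\ell}{a_n^4}\to\gamma+\sum_it_i^4,\quad \frac{a_n\sqrt n}{\ell}\to\rho .
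\end{equation}

\begin{theo}[Scaling limits in zero field]\label{t3}
Let $B=0$ and let $\beta_n$ converge in $(0,\infty)$. Under \eqref{par} we have $\gamma\ge0$, and one of the following two cases occurs.
\begin{itemize}
\item[(i)] $\gamma>0$ or $\lambda<\sum_it_i^2\le\infty$. Then $\rho<\infty$, and $a_nS_n/\ell$ converges in law, with all moments, to $X+\rho N$. Here $N$ is standard normal, and $X$ is independent of $N$ with density proportional to $e^{\Psi}$, where
\[
\Psi(x)=\frac{\lambda x^2}2-\frac{\gamma x^4}{12}+\sum_{i\ge1}\Big(\log\cosh(t_ix)-\frac{t_i^2x^2}2\Big).
\]
\item[(ii)] $\gamma=0$ and $\lambda\ge\sum_it_i^2$. Then $\Phi_n(u_n)\to\infty$, and $S_n/A_n(u_n)$ converges to the uniform law on $\{-1,1\}$.
\end{itemize}
Moreover, with or without \eqref{par}, whenever $u_n>0$,
\begin{equation}\label{two}
\dK\Big(S_n,\ \frac12\sum_\pm\kN\big(\pm A_n(u_n),\Gamma_n^2\big)\Big)\le\frac{C}{\sqrt{\Phi_n(u_n)}}+\frac C{\sqrt{V_n(u_n)}} .
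\end{equation}
\end{theo}

\begin{cor}\label{c4}
Let $B=0$ and let $\beta_n$ converge in $(0,\infty)$.
\begin{itemize}
\item[(a)] $S_n/\Sigma_n$ converges to $\kN(0,1)$ if and only if $\Delta_n/(\sum_id_i^4)^{1/2}\to-\infty$. In that case $\Sigma_n^2\sim n+\ell^2/|\Delta_n|$. The condition holds under \eqref{C} if $\beta<\beta_c$ is fixed and $\E D_n^2\to\E D^2$.
\item[(b)] Under \eqref{C}, for fixed $\beta>\beta_c$, we have $A_n(u_n)/n\to\kM(\beta,0^+)$ and $\Gamma_n^2\asymp n$, and the distance in \eqref{two} is $O(n^{-1/2})$.
\item[(c)] Assume \eqref{C}, $\E D_n^4\to\E D^4<\infty$ and $\Delta_n/\sqrt n\to m\omega\in\R$. Then $S_n/n^{3/4}$ converges to the law with density proportional to
\[
\exp\Big(\frac{\omega y^2}{2m}-\frac{\E D^4-m(\nu+1)(3\nu+1)}{12m^4}\,y^4\Big).
\]
\end{itemize}
\end{cor}

Finally, let the degrees be i.i.d.\ copies of an integer variable $D\ge0$ with $\PP(D\ge1)>0$, and let $\E$ average over them too. If their sum is odd, the last degree is increased by one. As in \cite[Section 7]{C1}, we assume that $G(z)=\E z^D$ is entire. Put $\alpha=\arctan\sqrt{\tanh\beta}$ and
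\begin{gather*}
x_\pm(\theta)=\sqrt{\cosh\beta}\cos\theta\pm\sqrt{\sinh\beta}\sin\theta=e^{\beta/2}\cos(\theta\mp\alpha),\\
F(\theta)=e^BG(x_+(\theta))+e^{-B}G(x_-(\theta)).
\end{gather*}
It is shown in \cite[Theorem 1.6 and the surrounding discussion]{CGGH1} that $\beta_c\le\bar\beta$, where $\bar\beta$ solves
\begin{equation}\label{bbar}
\tanh\beta\cdot\frac{aG''(a)}{G'(a)}=1,\qquad a=\sqrt{\cosh\beta}.
\end{equation}
We put $\bar\beta=\infty$ if there is no solution.

\begin{theo}[I.i.d.\ degrees]\label{t5}
For i.i.d.\ degrees, the following assertions hold.
\begin{itemize}
\item[(i)] The pressure converges to $\psi=\log\max_{|\theta|\le\alpha}F(\theta)$. For each $\beta$ there is a finite set $\kE_\beta$ such that, for $B\notin\kE_\beta$, the function $\psi(\beta,\cdot)$ is analytic at $B$, $M_n\to\partial_B\psi$, $\chi_n\to\chi=\partial_B^2\psi>0$, the exponential LLN holds, and $(S_n-\E_{\mu_n}S_n)/\sqrt n\to\kN(0,\chi)$.
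\item[(ii)] The critical value is
\[
\beta_c=\inf\big\{\beta:\ \text{for $B=0$, }F(\theta)\ge F(0)\text{ for some }\theta\in(0,\alpha]\big\}.
\]
We have $0\notin\kE_\beta$ for $\beta<\beta_c$, and $\kM(\beta,0^+)>0$ for $\beta>\beta_c$. If $\beta_c<\bar\beta$, then $\kM(\cdot,0^+)$ jumps at $\beta_c$.
\item[(iii)] If $D$ is a finite sum of independent Poisson and Bernoulli variables, then $\kE_\beta\subset\{0\}$ and $\beta_c=\bar\beta$.
\item[(iv)] Let $d\ge1$, $\beta>0$ and $B\ne0$. For all large $k$ there is $\varepsilon\in(0,Ce^{-\beta k/2}]$ with the following property. If $\PP(D=k)=\varepsilon=1-\PP(D=d)$, then $\psi(\beta,\cdot)$ is not differentiable at $B$, and the exponential LLN fails.
\item[(v)] If $\PP(D=100)=10^{-6}=1-\PP(D=3)$, then $\beta_c\le0.3<\bar\beta$.
\end{itemize}
\end{theo}

The limit laws for $B\in\kE_\beta$ are given in Proposition \ref{piid}.

\subsection{Discussion}

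\noindent(i) \emph{On earlier results.} For constant degrees, the thermodynamic limits, the LLN, the CLT and the two-point limit at low temperature are due to Can \cite{C1}. The critical limit law is from \cite{C2}, and rates of convergence were studied in \cite{CR}. Borinsky, Ren and Wiesmann \cite{BRW} recently obtained the formula of Theorem \ref{t5}(i) for constant degrees, together with analyticity and critical exponents.

For prescribed degrees, \cite{CGGH1} gives the pressure in terms of a scalar mean-field equation, assuming $m=\E D$ and $d_1=o(n/\log n)$. It gives $\beta_c$ when also $\E D_n^2\to\E D^2$. So in Theorem \ref{t1}, the existence of $\psi$ and the value of $\beta_c$ are new only in that these hypotheses are removed. That paper also has a variational formula for the pressure with i.i.d.\ degrees. We know of no earlier annealed fluctuation result for configuration models beyond constant degrees and degrees in $\{1,2\}$.

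\smallskip
\noindent(ii) \emph{On the critical behavior.} If $\E D^4<\infty$, Theorem \ref{t1}(iv) gives $\kM(\beta,0^+)\asymp(\beta-\beta_c)^{1/2}$ and $\kM(\beta_c,B)\asymp B^{1/3}$. If $\PP(D>k)\asymp k^{1-\tau}$ with $3<\tau<5$, the exponents become $1/(\tau-3)$ and $1/(\tau-2)$. These are the quenched exponents \cite{DGH}. The annealed exponents, and the critical value for i.i.d.\ Poisson degrees, were analyzed in \cite{CGGH2}.

For generalized random graphs, limits of the form in Theorem \ref{t3}(i) were found in \cite{DGGHP}, for weights with a finite fourth moment and for exact power laws. Berry--Esseen bounds for the related inhomogeneous Curie--Weiss model are in \cite{DE}. We do not consider the quenched measure, for which see \cite{PS}.

\smallskip
\noindent(iii) \emph{On the strategy of proofs.} The symmetry reduction to a single sum in \cite{C1} needs equal degrees. We use Wick's formula instead. This idea goes back to the physics literature on Feynman graphs \cite{BCP,JP}, and its polar form appears in \cite{BRW} for regular graphs. It shows that $\mu_n$ is exponentially close to a one-parameter mixture of product measures, to which we apply Laplace's method in the spirit of Ellis and Newman \cite{EN}.

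The main new tools are Lemmas \ref{key} and \ref{est}. The first shows that the mixing density has a single peak on the positive half-line. The second controls the shape of this peak uniformly over all degree sequences. For i.i.d.\ degrees there can be several peaks, which explains Theorem \ref{t5}(iv) and (v).

\smallskip
\noindent(iv) \emph{On the organization of the paper.} Section 2 contains the mixture representation and the key lemma. Sections 3, 4 and 5 deal with the pressure, the magnetization and the CLT. Section 6 treats the zero-field case and Section 7 treats i.i.d.\ degrees. Lemma \ref{est} is proved in the Appendix.

\section{Preliminaries}

\subsection{Configuration model and notation}
Vertex $i$ carries $d_i$ half-edges, and the edges of $G_n$ form a uniform perfect matching of the $\ell$ half-edges. Loops and multiple edges are kept. We write $D_n^*$ for the degree of the vertex carrying a uniform half-edge.

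Except in Section 7, the positive constants $c,C,\delta$ depend only on $B$ and on a compact subset of $(0,\infty)$ containing $\beta$. When we take limits along a given sequence, they may also depend on that sequence. We write $f\asymp g$ for $cg\le f\le Cg$. We will use the expansion
\begin{equation}\label{logw}
\tfrac12\log w(u)=-\tfrac s2u^2+\tfrac{s(3s-2)}{12}u^4+O(u^6),
\end{equation}
which may be differentiated term by term. Note also that $r>1$ on $(\beta,\infty)$.

\subsection{A mixture of product measures}

\begin{lem}\label{wick}
Let $\kappa_\ell=2^\ell/\binom{\ell}{\ell/2}$. For every $\sigma$ and all degrees $d_i\geq 0$ with even sum,
\begin{equation}\label{W}
\E\exp\Big(\beta\sum_{\{i,j\}\in E(G_n)}\sigma_i\sigma_j\Big)=\frac{\kappa_\ell}\pi\int_{-\pi/2}^{\pi/2}\prod_ix_{\sigma_i}(\theta)^{d_i}\,d\theta .
\end{equation}
\end{lem}

\begin{proof}
Let $N_1,N_2$ be independent standard normal variables, and let $X_\pm=\sqrt{\cosh\beta}\,N_1\pm\sqrt{\sinh\beta}\,N_2$. Then $\E X_{\sigma_i}X_{\sigma_j}=e^{\beta\sigma_i\sigma_j}$. By Wick's formula, $\E\prod_iX_{\sigma_i}^{d_i}$ is $(\ell-1)!!$ times the left side of \eqref{W}. Now pass to polar coordinates. We have $\E(N_1^2+N_2^2)^{\ell/2}=2^{\ell/2}(\ell/2)!=\kappa_\ell(\ell-1)!!$, and the integrand has period $\pi$.
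\end{proof}

One period consists of the two arcs $|\theta|<\pi/2-\alpha$ and $|\theta-\pi/2|<\alpha$. We put $\tanh u=\tan\alpha\tan\theta$ on the first and $\tanh u=\cot\alpha\cot\theta$ on the second. With $\tilde w(u)=(1-\eta)/(\cosh2u+\eta)<w(u)$, substitution gives
\begin{equation}\label{arcs}
\begin{aligned}
x_\pm&=\sqrt{w\cosh\beta}\;e^{\pm u},&|d\theta|&=w\cot\alpha\,du&&\text{on the first arc},\\
x_\pm&=\pm\sqrt{\tilde w\cosh\beta}\;e^{\pm u},&|d\theta|&=\tilde w\cot\alpha\,du&&\text{on the second arc}.
\end{aligned}
\end{equation}

Let $U$ have density proportional to $we^{\Phi_n}$ on $[-2\beta,2\beta]$. Given $U$, let the spins be independent with means $\tanh(B+d_iU)$. Call the resulting law $P_n$. Given $U=u$, the total spin has mean $A_n(u)$ and variance $V_n(u)$.

\begin{prop}\label{mix}
The total variation distance between $\mu_n$ and the spin marginal of $P_n$ is at most $Ce^{-c\ell}$. Moreover,
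\[
\log\E Z_n=n\log2+\tfrac\ell2\log\cosh\beta+\max\Phi_n+O(\log\ell).
\]
\end{prop}

\begin{proof}
By \eqref{W} and \eqref{arcs}, the annealed weight of $\sigma$ equals
\[
\frac{\kappa_\ell(\cosh\beta)^{\ell/2}}{\pi\tan\alpha}\int_\R\prod_ie^{(B+d_iu)\sigma_i}\,\big(w^{\ell/2+1}\pm\tilde w^{\ell/2+1}\big)\,du,
\]
with a sign depending on $\sigma$. Also $1\le\kappa_\ell\le\ell+1$. The term with $w$, restricted to $|u|\le2\beta$, is proportional to $P_n(\sigma)$. Its integral summed over $\sigma$ is $2^nI$, where $I=\int_{-2\beta}^{2\beta}we^{\Phi_n}$.

Since $r$ is odd and $r>1$ on $(\beta,\infty)$, the maximum of $\Phi_n$ is attained in $[-\beta,\beta]$, and $\Phi_n\le\max\Phi_n-c\ell$ for $|u|\ge2\beta$. Since $|\Phi_n'|\le C\ell$, we have $c/\ell\le Ie^{-\max\Phi_n}\le C$. Finally, $w$ is integrable, and $\tilde w/w\le e^{-c}$ on $[-2\beta,2\beta]$. So the remaining terms have total absolute mass at most $C\ell e^{-c\ell}2^nI$.
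\end{proof}

As $|S_n|\le n\le\ell$, we may replace $\mu_n$ by $P_n$ when computing laws and moments.

\subsection{A key lemma on the fixed point equation}

\begin{lem}\label{key}
Let $Y$ take values in $\{1,2,\dots,\infty\}$, let $B\ge0$, and put $M(u)=\E\tanh(B+Yu)$ for $u>0$.
\begin{itemize}
\item[(i)] The equation $M=r$ has at most one positive solution, and it has one if and only if $B>0$ or $\E Y>s$. Call it $u_*$, and put $u_*=0$ if there is none. Then $u_*\le\beta$, $M>r$ on $(0,u_*)$, and $M<r$ on $(u_*,\infty)$.
\item[(ii)] The function $(\cosh2u-\eta)(r-M)$ is non-decreasing on $(u_*,\infty)$.
\item[(iii)] If $u_*>0$, then $r'(u_*)-M'(u_*)\ge\E g(Y,u_*)>0$, where
\[
g(k,u)=\frac{\sinh(2B+2(k-1)u)-(k-1)\sinh2u}{\sinh2u\,\cosh^2(B+ku)},\qquad g(\infty,u)=2\coth2u-2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $R(u)=\cosh2u-\sinh2u/M(u)$ and $J=2M\coth2u-2M^2-M'$. Then
\begin{equation}\label{R}
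(\cosh2u-\eta)(M-r)=M(R-\eta),\qquad R'=-\frac{\sinh2u}{M^2}\,J .
\end{equation}
For $T=\tanh(B+ku)$, the addition formula gives
\[
2T\coth2u-2T^2-k(1-T^2)=g(k,u).
\]
Since $M^2\le\E\tanh^2(B+Yu)$, it follows that $J\ge\E g(Y,u)$. By convexity of $\sinh$ we have $g\ge0$, with equality only if $B=0$ and $k\le2$. Hence $R$ is non-increasing.

If $B=0$ and $Y\le2$ almost surely, then $M\le\tanh2u<r$ and there is no solution. In all other cases $J>0$, so $R$ is strictly decreasing. We have $M<r$ on $(\beta,\infty)$, so by \eqref{R} a solution exists exactly when $R(0^+)>\eta$. Now $R(0^+)=1$ if $B>0$, and $R(0^+)=1-2/\E Y$ if $B=0$. This proves (i).

On $(u_*,\infty)$, both $M$ and $\eta-R$ are positive and non-decreasing, which gives (ii). Finally $r'=2r\coth2u-2r^2$, so $r'-M'=J$ at $u_*$. This gives (iii).
\end{proof}

We have $\Phi_n'=\ell(M-r)$ with $Y=D_n^*$. Thus $u_n$ is the corresponding solution, and $K_n>0$ if $u_n>0$. Since $\Phi_n(-u)\le\Phi_n(u)$ for $u\ge0$, the point $u_n$ is a global maximum. Part (ii) yields
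\begin{equation}\label{tail}
-\Phi_n'(u)\ge c\,|\Phi_n'(v)|\qquad\text{for }u_n<v\le u\le2\beta .
\end{equation}

\section{The annealed pressure}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
Write $\log\cosh z=z-\log2+\log(1+e^{-2z})$. The last term is bounded for $z\ge0$, and $D_n\to D$ in total variation. Hence $\Phi_n/n\to\varphi$ uniformly on $[0,\beta]$. For $u>0$,
\[
\varphi'(u)=m\big(\E\tanh(B+D^*u)-r(u)\big).
\]
By Lemma \ref{key}, $u_*$ is the unique maximum point of $\varphi$ on $[0,\infty)$. Proposition \ref{mix} now gives $\psi_n\to\psi$. Uniqueness also implies that $u_n\to u_*$, and that $u_*$ is continuous in $(\beta,B)\in(0,\infty)\times[0,\infty)$.

The functions $\tanh(B+ku)$ and $\log(1+e^{-2B-2ku})$ are bounded, uniformly in $k$, on a complex neighborhood of any point with $B,u>0$. So $\varphi$ is analytic there. For $B>0$ we have $\varphi''(u_*)<0$ by Lemma \ref{key}(iii). The implicit function theorem shows that $u_*$ and $\psi$ are analytic.
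\end{proof}

\section{The annealed magnetization and the law of large numbers}

\begin{proof}[Proof of Theorem \ref{t1}(ii)]
For $B>0$ we have $\varphi'(u_*)=0$, so $\partial_B\psi=\E\tanh(B+Du_*)$. By continuity of $u_*$, we get $\kM(\beta,0^+)=\E\tanh(Du_*(\beta,0))$. By Lemma \ref{key}(i), this is positive if and only if $\nu>\coth\beta$. This identifies $\beta_c$. It also shows that the even convex function $\psi(\beta,\cdot)$ is differentiable at $0$ when $\beta\le\beta_c$.

At a point of differentiability, convexity gives $M_n=\partial_B\psi_n\to\kM$. Moreover, for $t>0$,
\begin{equation}\label{chern}
\tfrac1n\log\mu_n\big(\pm(S_n/n-\kM)>\varepsilon\big)\le\psi_n(\beta,B\pm t)-\psi_n(\beta,B)\mp t\kM-t\varepsilon .
\end{equation}
The limit of the right side is negative for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(iv)]
Here $m=\E D$. We may assume $(\beta,B)\neq(\beta_c,0)$, so that $u=u_*$ is positive and tends to $0$. Put $s_c=\E D^*=1+\coth\beta_c>2$. By \eqref{logw}, the fixed point equation reads
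\[
(1+o(1))B+(s_c-s)u=\E[D^*u-\tanh(D^*u)]-\big(\tfrac13s_c(3s_c-2)+o(1)\big)u^3 .
\]
By Fatou's lemma and Jensen's inequality,
\[
\liminf u^{-3}\,\E[D^*u-\tanh(D^*u)]\ge\tfrac13s_c^3>\tfrac13s_c(3s_c-2).
\]
So the right side of the equation has the order of its first term, namely $u\,\E[D^2\min(Du,1)^2]$, which is $o(u)$. Hence $B=o(u)$ and $\kM\sim mu$. Since $s_c-s\asymp\beta-\beta_c$, the result follows.
\end{proof}

\section{The annealed susceptibility and the central limit theorem}

In this section, either $B>0$ is fixed, or $B=0$ and $u_n>0$. We abbreviate $A=A_n(u_n)$, $A'=A_n'(u_n)$, $V=V_n(u_n)$, $K=K_n$, and put $\Lambda=u_n\sqrt K$. The following estimates are proved in the Appendix.

\begin{lem}\label{est}
If $B>0$, then $u_n\ge c$ and $K\ge c\ell$. If $B=0$, then $\Lambda^2\ge c\,\Phi_n(u_n)$. In both cases, for $u=u_n+x/\sqrt K$ with $|x|\le\Lambda/2$,
\begin{gather}
|\Phi_n'''(u)|\le CK^{3/2}/\Lambda,\label{e1}\\
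\big|\sqrt{V_n(u)}-\sqrt V\big|\le C|x|,\label{e2}\\
\big|A_n(u)-A-A'x/\sqrt K\big|\le C\big(\sqrt V+|x|\big)x^2/\Lambda .\label{e3}
\end{gather}
\end{lem}

Let $P_n^+=P_n(\cdot\mid U>0)$ and $\xi=\sqrt K(U-u_n)$.

\begin{prop}\label{gauss}
Suppose that $\Lambda\ge c$. Under $P_n^+$, the density $p$ of $\xi$ satisfies
\begin{equation}\label{dens}
\int(1+x^6)\Big|p(x)-\frac{e^{-x^2/2}}{\sqrt{2\pi}}\Big|\,dx\le\frac C\Lambda,\qquad P_n^+(|\xi|>\Lambda/2)\le Ce^{-c\Lambda^2}.
\end{equation}
Moreover, $\dK(S_n,\kN(A,\Gamma_n^2))\le C(\Lambda^{-1}+V^{-1/2})$ under $P_n^+$.
\end{prop}

\begin{proof}
Put $u=u_n+x/\sqrt K$ and $f(x)=\Phi_n(u)-\Phi_n(u_n)$. Then $p$ is proportional to $\tilde p(x)=e^{f(x)}w(u)/w(u_n)$ for $0<u\le2\beta$, and vanishes elsewhere. The ratio $w(u)/w(u_n)$ is bounded and equals $1+O(|x|/\Lambda)$.

By \eqref{e1}, for $|x|\le\Lambda/2$ we have $f(x)=-x^2/2+O(|x|^3/\Lambda)$ and $f'(x)=-x+O(x^2/\Lambda)$. So for small $\delta$ and $|x|\le\delta\Lambda$, we have $f(x)\le-x^2/4$ and
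\[
|\tilde p(x)-e^{-x^2/2}|\le C\Lambda^{-1}(|x|+|x|^3)e^{-x^2/4}.
\]
On $(-\Lambda,-\delta\Lambda)$, monotonicity gives $f(x)\le-\delta^2\Lambda^2/4\le-c\Lambda|x|$. We also have $f'(\delta\Lambda)\le-\delta\Lambda/2$, so \eqref{tail} gives $f(x)\le-c\Lambda x$ for $x>\delta\Lambda$. These bounds imply \eqref{dens}.

Now condition on $\xi=x$, with $|x|\le\delta\min(\Lambda,\sqrt V)$ and $\delta$ small. By \eqref{e2}, $V_n(u)\asymp V$. The third absolute central moment of a spin is at most twice its variance. So by the Berry--Esseen theorem, $S_n$ is within $C/\sqrt V$ of $\kN(A_n(u),V_n(u))$. Using \eqref{e2} and \eqref{e3}, we obtain that the conditional law of $S_n$ is within
\[
C(1+x^2)(\Lambda^{-1}+V^{-1/2})
\]
of $\kN(A+A'x/\sqrt K,V)$. For all other $x$ this bound is trivial. We integrate against $p$, and then replace $p$ by the normal density using \eqref{dens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
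Let $B>0$. By Lemma \ref{est}, $V\le n\le\ell\le C\Lambda^2$. The ratio of the densities of $U$ at $-u$ and at $u>0$ is
\[
\prod_i\frac{\cosh(B-d_iu)}{\cosh(B+d_iu)} .
\]
It is at most $1$, and at most $e^{-cn}$ for $u\ge u_n/2$. With \eqref{dens}, this gives $P_n(U<0)\le Ce^{-cn}$. So we may replace $\mu_n$ by $P_n^+$, changing the mean and the standard deviation of $S_n$ by $O(1)$.

Since $d_i^2\sech^2(B+d_iu_n)\le C$, the Cauchy--Schwarz inequality gives $A'^2\le CnV\le CKV$. Hence $\Gamma_n^2\asymp V$. Next,
\[
\big|A_n(U)-A-A'\xi/\sqrt K\big|\le C(1+|\xi|^3),\qquad\big|\sqrt{V_n(U)}-\sqrt V\big|\le C|\xi| .
\]
For $|\xi|\le\Lambda/2$ this follows from \eqref{e2} and \eqref{e3}. For $|\xi|>\Lambda/2$ it follows from $|A_n|,V_n\le n\le C\Lambda^2$. By \eqref{dens}, $\xi$ has mean $O(1/\Lambda)$, variance $1+O(1/\Lambda)$ and a bounded sixth moment. Since $\Var S_n=\E V_n(U)+\Var A_n(U)$, we conclude that
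\begin{equation}\label{mom}
\E_{\mu_n}S_n=A+O(1),\qquad\Sigma_n=\Gamma_n+O(1).
\end{equation}
The upper bound is trivial when $\Sigma_n$ is bounded. Otherwise it follows from \eqref{mom} and Proposition \ref{gauss}.

For the lower bound, Chebyshev's inequality shows that the integer variable $S_n$ has an atom of mass at least $c/(1+\Sigma_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(iii) for $B>0$]
Implicit differentiation gives
\begin{equation}\label{chi}
\partial_B^2\psi=\E\sech^2(B+Du_*)+\frac{\big(\E[D\sech^2(B+Du_*)]\big)^2}{-\varphi''(u_*)} .
\end{equation}
We know that $u_n\to u_*>0$, and $k^2\sech^2(B+ku)$ is bounded in $k$, uniformly for $u$ near $u_*$. Hence $\Gamma_n^2/n$ converges to the right side of \eqref{chi}. By \eqref{mom}, so does $\chi_n$.
\end{proof}

\section{The total spin in zero field}

Throughout this section $B=0$.

\begin{proof}[Proof of Theorem \ref{t3}]
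The law of $U$ is symmetric, and $\Lambda^2\ge c\,\Phi_n(u_n)$. So \eqref{two} follows from Propositions \ref{mix} and \ref{gauss}; it is trivial if $\Lambda<1$. Now assume \eqref{par}.

\smallskip
\noindent\textbf{I. The parameters.} We claim that
\begin{equation}\label{gam}
\gamma\ge0,\qquad\text{and}\qquad\gamma=t_1=0\ \text{ implies }\ |\lambda|=1 .
\end{equation}
Pass to a subsequence with $\ell/a_n^4\to\zeta\in[0,1]$, and write $s$ also for its limit, which exceeds $2$. Then
\[
\gamma=1-\lambda^2-\sum_it_i^4-s(3s-2)\zeta .
\]
If $\zeta=0$, the claim follows from Fatou's lemma. If $\zeta>0$, then $\Delta_n=O(\sqrt\ell)$ and $d_1=O(\ell^{1/4})$. So for fixed $j$, we have $\sum_{i>j}d_i\sim\ell$ and $\sum_{i>j}d_i^2\sim s\ell$. H\"older's inequality gives $\sum_{i>j}d_i^4\ge(s^3+o(1))\ell$. Letting $j\to\infty$, we get $\gamma\ge s(s-1)(s-2)\zeta>0$.

\smallskip
\noindent\textbf{II. Convergence of $\Phi_n$.} Let $h(y)=\log\cosh y-y^2/2+y^4/12$, so that $|h(y)|\le Cy^6$. By \eqref{logw}, for fixed $x$,
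\[
\Phi_n\Big(\frac x{a_n}\Big)=\frac{\Delta_n}{a_n^2}\frac{x^2}2-\frac{\sum_id_i^4-s(3s-2)\ell}{a_n^4}\frac{x^4}{12}+\sum_ih\Big(\frac{d_ix}{a_n}\Big)+O\Big(\frac\ell{a_n^6}\Big).
\]
We have $(d_i/a_n)^6\le i^{-3/2}$ and $\ell\le a_n^4$. By dominated convergence, $\Phi_n(x/a_n)\to\Psi(x)$ locally uniformly.

\smallskip
\noindent\textbf{III. Case (i).} Here $\lim_{x\to\infty}\Psi(x)/x^2<0$, by monotone convergence. Fix $x_0>0$ with $\Psi(x_0)\le-2$. For large $n$ we have $\Phi_n(x_0/a_n)\le-1$. Since $\Phi_n(0)=0$, there is $v\in(u_n,x_0/a_n)$ with $\Phi_n'(v)\le-a_n/x_0$. By \eqref{tail},
\[
\Phi_n(x/a_n)\le-c(x-x_0)/x_0\qquad\text{for }x_0\le x\le2\beta a_n .
\]
Hence $a_nU\to X$, with uniformly exponential tails.

The bounds $\Phi_n(u)\ge-C\ell u^2$ and $\Phi_n(x_0/a_n)\le-1$ force $a_n^2\le C\ell$. Therefore $\sum_id_i^2\le s\ell+a_n^2\le C\ell$. By Cauchy--Schwarz, $\ell\le Cn$. Also $\rho<\infty$, and $\sum_id_i^3\le Ca_n\ell$. It follows that, locally uniformly in $x$,
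\[
\frac{a_n}\ell A_n\Big(\frac x{a_n}\Big)=x+O(a_n^{-1}),\qquad\frac1nV_n\Big(\frac x{a_n}\Big)=1+O(a_n^{-2}).
\]
The CLT for independent spins, applied conditionally on $U$, gives $a_nS_n/\ell\to X+\rho N$. Moments converge by Hoeffding's inequality and the bound $|A_n(U)|\le\ell|U|$.

\smallskip
\noindent\textbf{IV. Case (ii).} Now
\[
\Psi(x)=\Big(\lambda-\sum_it_i^2\Big)\frac{x^2}2+\sum_i\log\cosh(t_ix),
\]
which is unbounded above by \eqref{gam}. Hence $\Phi_n(u_n)\to\infty$ and $\Lambda\to\infty$. By \eqref{dens}, $|U|/u_n\to1$ in probability. As $A_n$ is increasing and concave on $[0,\infty)$ and vanishes at $0$, also $A_n(|U|)/A_n(u_n)\to1$. The conditional variance of $S_n$ is at most $n$, and $A_n(u_n)\ge n\tanh u_n$. So it remains to show that
\begin{equation}\label{nu2}
nu_n^2\to\infty .
\end{equation}
We have $\E\tanh(D_n^*u_n)=r(u_n)\le C_1u_n$. Put $k_0=4C_1$; we may assume $k_0u_n\le1$. Markov's inequality gives $\PP(D_n^*>k_0)\le1/2$, so $\ell\le2k_0n$. Since $\log\cosh y\le y\tanh y$,
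\[
\Phi_n(u_n)\le\ell u_nr(u_n)\le Cnu_n^2 .
\]
This proves \eqref{nu2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
(a) The condition says that $\lambda=-1$ along every subsequence satisfying \eqref{par}. If $\lambda=-1$, then $\gamma=t_1=0$ and $X$ is standard normal. Theorem \ref{t3}(i) gives the CLT and the variance.

Suppose that $\lambda>-1$ along some such subsequence. In case (ii), no rescaling of $S_n$ has a non-degenerate normal limit. In case (i), \eqref{gam} gives $\Psi''''(0)=-2(\gamma+\sum_it_i^4)<0$. So $X$ is not normal, and neither is $X+\rho N$.

Finally, suppose that \eqref{C} holds, $\beta<\beta_c$ and $\E D_n^2\to\E D^2$. Then $\Delta_n/n\to-m(\coth\beta-\nu)<0$. Also $d_1=o(\sqrt n)$ by uniform integrability, so $\sum_id_i^4=o(n^2)$.

(b) Here $u_n\to u_*>0$ and $\Phi_n(u_n)/n\to\varphi(u_*)>0$. The quantities $A_n(u_n)/n$, $V_n(u_n)/n$ and $\Gamma_n^2/n$ have positive limits, computed as for \eqref{chi}.

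(c) We have $s\to\nu+1$, $a_n^4/n\to m^2\omega^2+\E D^4$ and $t_1=\rho=0$. Also $\zeta>0$, so $\gamma>0$. The claim is Theorem \ref{t3}(i) after a linear change of variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(iii) for $B=0$]
Let $\beta<\beta_c$, so that $m=\E D$ and $b:=\coth\beta-\nu>0$. As the field $B$ decreases to $0$, the fixed point equation gives $B+(\nu+1)u_*=su_*+o(B+u_*)$. Thus $u_*\sim B/b$ and $\kM\sim(1+m/b)B$, which is the value of $\chi$. If $\E D_n^2\to\E D^2$, then $\chi_n\to1+m/b$ by Corollary \ref{c4}(a).

Otherwise, take a subsequence along which \eqref{par} holds and $\E D_n^2\to\E D^2+\varepsilon$, with $\varepsilon\in(0,\infty]$. In case (ii), $\chi_n\to\infty$ by \eqref{nu2}. In case (i), $\varepsilon<\infty$ and $\chi_n\to1+\E X^2/\rho^2$, so we may assume $\rho>0$. Then $a_n^2\sim\rho^2m^2n$ and $\lambda=(\varepsilon-mb)/(\rho m)^2$. Fatou's lemma gives $\sum_it_i^2\le\varepsilon/(\rho m)^2$. Since $\sum_{i>j}d_i^4\le d_j^2\sum_id_i^2$, we have $\gamma\le Ct_j^2$ for all $j$, so $\gamma=0$. Therefore
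\[
\Psi(x)+\frac{bx^2}{2\rho^2m}=\Big(\frac\varepsilon{\rho^2m^2}-\sum_it_i^2\Big)\frac{x^2}2+\sum_i\log\cosh(t_ix)
\]
is strictly increasing in $|x|$. Tilting a centered normal law by such a function strictly increases its second moment. Hence $\E X^2>\rho^2m/b$, and $\lim\chi_n>1+m/b$.
\end{proof}

\section{The configuration model with i.i.d.\ degrees}

In this section, constants may depend on $\beta$, $B$ and the law of $D$. Let $\bar F=e^BG(|x_+|)+e^{-B}G(|x_-|)$, which has period $\pi$. By \eqref{arcs}, its value at a point of the second arc is smaller than its value at the point of the first arc with the same $u$. On the closed first arc $\bar F=F$. Moreover, $F'<0$ on $[\alpha,\pi/2-\alpha)$ and $F'>0$ on the mirror interval. So, modulo $\pi$, the maximum points of $\bar F$ are those of $F$ in $(-\alpha,\alpha)$.

By analyticity there are finitely many of them, say $\theta_1<\dots<\theta_q$. Define $c_j>0$ and integers $k_j\ge1$ by
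\[
\log F(\theta_j+y)-\log F(\theta_j)\sim-c_jy^{2k_j}\qquad(y\to0).
\]
Put
\[
\mm(\theta)=\partial_B\log F=\tanh\Big(B+\frac12\log\frac{G(x_+)}{G(x_-)}\Big).
\]
On $(-\alpha,\alpha)$ we have $x_+'>0>x_-'$, so $\mm'>0$.

\begin{prop}\label{piid}
We have $\psi_n\to\log F(\theta_1)$. Up to $Ce^{-cn}$ in total variation, $\mu_n$ is a mixture of laws $\mu_{n,1},\dots,\mu_{n,q}$, whose weights are proportional to $n^{-1/(2k_j)}$ up to bounded factors. Under $\mu_{n,j}$, in law and with all moments,
\[
\frac{S_n-n\mm(\theta_j)}{n^{1-1/(2k_j)}}\longrightarrow\mm'(\theta_j)Y_j+\mathbf 1_{\{k_j=1\}}\sqrt{1-\mm(\theta_j)^2}\;N .
\]
Here $N$ is standard normal, and $Y_j$ is independent of $N$ with density proportional to $\exp(-c_jy^{2k_j})$.
\end{prop}

\begin{proof}
Let $D^{(1)},\dots,D^{(n)}$ be the degrees before the parity correction, and let $\epsilon_n\in\{0,1\}$ be the parity of their sum. We apply \eqref{W} conditionally on the degrees. Take small disjoint closed intervals $I_j\subset(-\alpha,\alpha)$ centered at the $\theta_j$. Since $\kappa_\ell\le\ell+1$, the angles outside these intervals contribute a total absolute mass of at most $Cn(F(\theta_1)-c)^{n-1}$.

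For $\theta\in I_j$, let $\E_\theta$ refer to i.i.d.\ pairs $(\sigma_i,D^{(i)})$ that take the value $(\pm1,k)$ with probability $\PP(D=k)e^{\pm B}x_\pm(\theta)^k/F(\theta)$. The spins then have mean $\mm(\theta)$. The contribution of $I_j$ to the annealed weight of a function $f$ of the spins is
\begin{equation}\label{Ij}
\frac1\pi\int_{I_j}F(\theta)^n\,\E_\theta[W_nf]\,d\theta,\qquad W_n=\kappa_{\ell_n}x_{\sigma_n}(\theta)^{\epsilon_n}.
\end{equation}
After normalization, this defines $\mu_{n,j}$.

Put $\theta=\theta_j+yn^{-1/(2k_j)}$. Then $(F(\theta)/F(\theta_j))^n$ tends to $\exp(-c_jy^{2k_j})$, and is at most $\exp(-cy^{2k_j})$. We have $\kappa_\ell\sim\sqrt{\pi\ell/2}$. So for fixed $y$, the law of large numbers shows that $\kappa_{\ell_n}/\sqrt n$ converges in $L^1$ to a positive constant independent of $y$. Also $W_n/\sqrt n$ is bounded in $L^2$, uniformly on $I_j$.

If $D$ takes values of only one parity, then $\epsilon_n$ is deterministic. Otherwise, given the spins, $\epsilon_n$ is uniform up to an error $O(e^{-cn})$. In both cases, $\E_\theta[W_n\mid\sigma]/\sqrt n$ is, up to $o(1)$ in $L^1$, a function of $(n,\sigma_n)$ alone, bounded between positive constants. A single spin does not affect the limit law of $S_n$, and $(S_n-n\mm(\theta))/\sqrt n$ converges to $\kN(0,1-\mm(\theta_j)^2)$.

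By dominated convergence in \eqref{Ij}, the mass of $I_j$ is of order $F(\theta_j)^nn^{1/2-1/(2k_j)}$, and the stated limit holds. Moments converge by Hoeffding's inequality and the $L^2$ bound on $W_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
(i) Let $\kE_\beta$ be the set of fields for which $q>1$ or $k_1>1$. For $B\notin\kE_\beta$, the implicit function theorem shows that $\psi$ is analytic in $B$, with
\[
\partial_B\psi=\mm(\theta_1),\qquad\partial_B^2\psi=1-\mm(\theta_1)^2+\frac{\mm'(\theta_1)^2}{2c_1}.
\]
So the limits and the CLT follow from Proposition \ref{piid}, and the exponential LLN follows from \eqref{chern}.

To see that $\kE_\beta$ is finite, note that on $(-\alpha,\alpha)$ the derivative $F'$ is a positive multiple of $\sinh(B-\kB(\theta))$, where
\[
\kB(\theta)=H(\theta)-\frac12\log\frac{G'(x_+)}{G'(x_-)},\qquad H(\theta)=\frac12\log\frac{\sin(\alpha+\theta)}{\sin(\alpha-\theta)} .
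\]
The function $\kB$ is analytic and does not depend on $B$, and $\kB'\to\infty$ at $\pm\alpha$. So $\kB'$ has finitely many zeros. If $k_1>1$, then $B=\kB(\theta_1)$ and $\kB'(\theta_1)=0$, which happens for finitely many $B$. If $q>1$, then $(\theta_1,\theta_q)$ contains a zero of $\kB'$, by Rolle's theorem.

These open intervals are disjoint for distinct fields. Indeed, let $\theta$ and $\theta'$ be maximum points for fields $B<B'$. Adding the two optimality inequalities for $e^BF$ gives
\[
(e^{2B'}-e^{2B})\big(G(x_+(\theta'))-G(x_+(\theta))\big)\ge0,
\]
so $\theta'\ge\theta$. Hence $\kE_\beta$ is finite.

\smallskip
(ii) The left and right derivatives of $\psi(\beta,\cdot)$ are $\mm(\theta_1)$ and $\mm(\theta_q)$. For $B=0$ the function $F$ is even. So $\kM(\beta,0^+)>0$ if and only if $F(\theta)\ge F(0)$ for some $\theta\in(0,\alpha]$. This gives the formula for $\beta_c$.

We show that this property persists when $\beta$ increases. Write
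\begin{gather*}
F(\theta)-F(0)=2\sum_k\PP(D=k)(\cosh\beta)^{k/2}(f_k-1),\\
f_k=\frac12\sum_\pm\big(\cos\theta\pm\sqrt{\tanh\beta}\sin\theta\big)^k .
\end{gather*}
The sequence $(f_k)$ is convex and unbounded, with $f_0=1$. So there is $k_0$ such that $f_k\le1$ for $k\le k_0$ and $f_k\ge1$ for $k>k_0$. For $\beta'>\beta$, multiplying the $k$th term by $(\cosh\beta'/\cosh\beta)^{(k-k_0)/2}$ cannot decrease the sum. By the binomial formula, each $f_k$ is also non-decreasing in $\beta$. As $\alpha$ increases with $\beta$, the property holds at $\beta'$.

Next, for $B=0$, the sign of $F''(0)$ is that of the left side of \eqref{bbar} minus $1$. This left side is strictly increasing unless it vanishes identically. So $F''(0)<0$ for $\beta<\bar\beta$, and $F''(0)>0$ for $\beta>\bar\beta$. We recover $\beta_c\le\bar\beta$, and we get $0\notin\kE_\beta$ for $\beta<\beta_c$. Also $\beta_c>0$, since $F''\to-2G'(1)$ uniformly on $[-\alpha,\alpha]$ as $\beta\to0$.

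If $\beta_c<\bar\beta$, then $F''<0$ on a fixed interval $[-\delta,\delta]$ for all $\beta$ near $\beta_c$. For such $\beta>\beta_c$ we must have $\theta_q>\delta$, so $\kM(\beta,0^+)\ge\mm(\delta)\ge c$.

\smallskip
(iii) By Rolle's theorem, $G'(z)=Ce^{z_0z}\prod_{j\ge1}(z+z_j)$, a finite product with all $z_j\ge0$. We have $\tanh H=\tan\theta/\tan\alpha$. With $a=\sqrt{\cosh\beta}$, this gives
\[
\kB=H-z_0\sqrt{\sinh\beta}\,\sin\theta-\sum_{j\ge1}\atanh\Big(\frac{a\cos\theta}{a\cos\theta+z_j}\tanh\beta\,\tanh H\Big).
\]
For $t\in(0,1)$, the map $H\mapsto\atanh(t\tanh H)$ is concave on $[0,\infty)$. Also $\sin\theta=\tan\alpha\cos\theta\tanh H$. So each subtracted term, divided by $H$, is non-increasing in $\theta\in(0,\alpha)$. Thus $\kB/H$ is non-decreasing there. Consequently $\{\theta>0:\kB(\theta)>0\}$ is an interval, on which $\kB'>0$.

For $B>0$, the maximum points of $F$ are positive solutions of $\kB=B$. Hence $q=k_1=1$, and the case $B<0$ is symmetric. For $B=0$ and $\beta<\bar\beta$ we have $\kB'(0)>0$. Then $\kB>0$ on $(0,\alpha)$, so $F$ is decreasing there. Hence $\beta_c=\bar\beta$.

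\smallskip
(iv) Let $B>0$. Take $G$ proportional to $z^d+t(e^{-\beta/2}z)^k$, with $t\ge0$. Then $F$ is proportional to
\[
F_t(\theta)=F_0(\theta)+t\big(e^B\cos^k(\theta-\alpha)+e^{-B}\cos^k(\theta+\alpha)\big).
\]
All maximum points of $F_t$ lie in $(0,\alpha)$. By (iii), $F_0$ has only one, say $\theta_0$. Fix $\theta'\in(\theta_0,\alpha)$ and $T$ with $Te^B>F_0(\theta_0)$.

As $k\to\infty$, we have $F_t\to F_0$ uniformly for $\theta\in[0,\theta']$ and $t\le T$. So for large $k$, the point $\theta'$ maximizes no $F_t$ with $t\le T$. Since $F_T(\alpha)\ge Te^B$, all maximum points of $F_T$ exceed $\theta'$.

Consider the set of $t\in[0,T]$ for which $F_t$ has a maximum point in $[0,\theta']$, and the corresponding set for $[\theta',\alpha]$. They are closed and non-empty, and they cover $[0,T]$. So they meet at some $t>0$, for which $q\ge2$. For this law $\varepsilon\le Te^{-\beta k/2}$, and $\psi(\beta,\cdot)$ is not differentiable at $B$. By Proposition \ref{piid}, every neighborhood of each of the distinct values $\mm(\theta_1)$ and $\mm(\theta_q)$ contains $S_n/n$ with probability at least $cn^{-1/2}$. So the exponential LLN fails.

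\smallskip
(v) Take $\beta=0.3$ and $B=0$. Then $a^2=\cosh\beta<1.05$, so $a^3<1.08$ and $a^{100}<12$. Hence
\[
F(0)=2G(a)<2.2<3<10^{-6}e^{15}<F(\alpha),
\]
and $\beta_c\le0.3$ by (ii). On the other hand,
\[
\frac{aG''(a)}{G'(a)}\le2+\frac{9900\cdot12\cdot10^{-6}}{2.99}<2.1 .
\]
So the left side of \eqref{bbar} is less than $0.63$, and $\bar\beta>0.3$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{est}]
Put $y_i=d_iu_n$ and $Q=\sum_iy_i\min(y_i,1)^3$. Since $u_n\le\beta$, we have $Q\ge c\ell u_n^4$. The main step is to prove that
\begin{equation}\label{LQ}
\Lambda^2\ge cQ .
\end{equation}
By Lemma \ref{key}(iii), $K\ge\sum_id_i\,g(d_i,u_n)$. In the next two paragraphs, $u=u_n$ and $y=2(k-1)u$.

\smallskip
\noindent\emph{The case $B>0$.} From $r(u)\ge\tanh B$ we get $u\ge c$. The numerator of $g(k,u)$ is at least
\[
\sinh(2B+y)-\sinh y=2\sinh B\cosh(B+y),
\]
and the denominator is at most $Ce^y$. So $g\ge c$ and $K\ge c\ell$. As $Q\le\beta\ell$, we get \eqref{LQ}.

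\smallskip
\noindent\emph{The case $B=0$.} For $k\ge3$, comparing power series shows that the numerator of $g(k,u)$ is at least $\frac34(\sinh y-y)$. The denominator is at most $Cue^y$, and $y\ge ku$. Hence $g(k,u)\ge c\min(ku,1)^3/u$. This gives $\Lambda^2\ge cQ'$, where $Q'$ is the part of $Q$ with $d_i\ge3$. The remaining part satisfies $Q-Q'\le8\ell u^4$. By the fixed point equation,
\[
\E\big[\tanh(D_n^*u)\mathbf 1_{\{D_n^*\ge3\}}\big]\ge r(u)-\tanh2u\ge cu .
\]
By Jensen's inequality,
\[
Q'=\ell u\,\E\big[\min(D_n^*u,1)^3\mathbf 1_{\{D_n^*\ge3\}}\big]\ge c\ell u^4 .
\]
So $Q\le CQ'$, which proves \eqref{LQ}. Moreover, since $\Phi_n'(u)=0$,
\[
\Phi_n(u)=\sum_i\Big(\log\cosh y_i-\frac{y_i\tanh y_i}2\Big)+\frac\ell2\big(\log w(u)+ur(u)\big).
\]
The sum is $O(Q)$, and the last term is $O(\ell u^4)$ by \eqref{logw}. Thus $\Phi_n(u_n)\le CQ\le C\Lambda^2$.

\smallskip
\noindent\emph{The derivatives.} Now let $u\in[u_n/2,3u_n/2]$ and $z_i=B+d_iu$. In both cases, $\tanh z_i\le C\min(y_i,1)$ and $\sech^2z_i\le4e^{-y_i}$. Since $r$ is odd, $|r''(u)|\le Cu$. Therefore
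\[
u_n^3|\Phi_n'''(u)|\le C\sum_iy_i^3\min(y_i,1)e^{-y_i}+C\ell u_n^4\le CQ\le C\Lambda^2,
\]
which is \eqref{e1}. By the Cauchy--Schwarz inequality, for $j=1,2$,
\begin{align*}
\sum_iy_i^j\tanh z_i\sech^2z_i&\le C\sqrt{V_n(u)}\Big(\sum_iy_i^{2j}\min(y_i,1)^2e^{-y_i}\Big)^{1/2}\\
&\le C\sqrt{V_n(u)\,Q}\le C\Lambda\sqrt{V_n(u)} .
\end{align*}
The left side equals $u_n|V_n'(u)|/2$ for $j=1$, and $u_n^2|A_n''(u)|/2$ for $j=2$. Hence
\[
\big|(\sqrt{V_n})'(u)\big|\le C\sqrt K,\qquad|A_n''(u)|\le CK\sqrt{V_n(u)}/\Lambda .
\]
Integrating these bounds gives \eqref{e2} and then \eqref{e3}.
\end{proof}

\end{document}
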